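\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bO}{\mathbf O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bp}{\mathbf p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spe}{\mathrm{sp}}

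\title[Dimension and Pure Dimensionality of Spaltenstein Varieties]{Dimension and Pure Dimensionality of Spaltenstein Varieties in Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the dimension of every Spaltenstein variety of type B, C, or D, and a sharp lower bound for the dimension of each of its irreducible components. We then classify the nilpotent orbits all of whose Spaltenstein varieties are pure dimensional. They are the special orbits, the orbits $[r,r,1]$ in type B, and the hooks in type C. As an application, we compare the Spaltenstein varieties of Springer dual special orbits for arbitrary Langlands dual parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group with Lie algebra $\g$, and let $P\subset G$ be a parabolic subgroup. The fibers of the generalized Springer map
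\[
\mu_P\colon T^*(G/P)\longrightarrow \g
\]
are the \emph{Spaltenstein varieties}; we give them the reduced structure. The map $\mu_P$ is semismall \cite{BM83}. Thus, for a nilpotent element $e$ with orbit $\bO_e$,
\begin{equation}\label{eq.expected}
\dim\mu_P^{-1}(e)\ \le\ d(e,P):=\dim G/P-\tfrac12\dim\bO_e .
\end{equation}

Spaltenstein proved that every irreducible component has dimension $d(e,P)$ when $G$ is of type A \cite{Spa76}, and when $P$ is a Borel subgroup \cite{Spa77}. In general the inequality can be strict, and the components can have different dimensions. The first example of the latter is a fiber for $\SO_8$ with components of dimensions $2$ and $3$ \cite[11.6]{Spa82}. The minimal orbit of type B gives further examples; see \cite[Remark 5.6]{BH26} and the reference there.

Two further positive results are known in types B, C, and D. Li \cite{Li20} proved that all components have dimension $d(e,P)$ if the Jordan blocks of $e$ all have the same parity. Wen and Wen \cite{WW26} treated an arbitrary $e$ when $P$ is a pseudo-polarization, that is, a polarization of a minimal Richardson orbit above $\bO_e$. In that case the fiber is smooth and pure dimensional, and it satisfies a duality between types B and C extending that of Fu, Ruan, and Wen \cite{FRW24}. Both papers point to the general problem of pure dimensionality.

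In this paper both $e$ and $P$ are arbitrary. Let $G=\SO_N$ or $\Sp_N$, and put $\varepsilon=1$ or $-1$ respectively. Let $\lambda$ be the Jordan type of $e$, let $m_r$ be the multiplicity of $r$ in $\lambda$, and put $\kappa_r=\dim\ker e^r$.

\begin{definition}\label{def.R}
An integer $r\ge1$ is \emph{paired} if $(-1)^r=\varepsilon$; in that case $m_r$ is even. A \emph{non-special part} of $\lambda$ is a paired integer $r$ such that $m_r>0$ and $\kappa_r$ is odd. We write $R(\lambda)$ for the set of non-special parts.
\end{definition}

The orbit $\bO_e$ is special in the sense of Lusztig exactly when $R(\lambda)=\emptyset$. Write the Levi subalgebra of $P$ as $\mathfrak{gl}_{p_1}\times\dots\times\mathfrak{gl}_{p_k}\times\g_q$, where $\g_q=\mathfrak{so}_q$ or $\mathfrak{sp}_q$. Let $\sigma_j$ be the sum of the $j$ largest terms of $p_1,\dots,p_k,0,0,\dots$, and put
\begin{equation}\label{eq.pi}
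\pi_{2j}=2\sigma_j,\qquad \pi_{2j+1}=2\sigma_j+q .
\end{equation}
Our first result computes the dimension.

\begin{theorem}[Theorem \ref{thm.dim}]\label{intro.dim}
If $\mu_P^{-1}(e)$ is not empty, then
\[
\dim\mu_P^{-1}(e)=d(e,P)-\frac12\sum_{r\in R(\lambda)}\max\,(0,\ m_r+1+\pi_r-\kappa_r).
\]
\end{theorem}

The second result controls the smaller components.

\begin{theorem}[Theorem \ref{thm.piece}, Remark \ref{rem.sharp}]\label{intro.bound}
Every irreducible component $Y$ of $\mu_P^{-1}(e)$ satisfies
\[
\dim Y\ \ge\ d(e,P)-\frac12\sum_{r\in R(\lambda)}m_r\ =\ \dim G/P-\tfrac12\dim\bO^{\spe},
\]
where $\bO^{\spe}$ is the smallest special orbit whose closure contains $e$. For every $e$, equality holds for some $P$ and $Y$.
\end{theorem}

Together they decide, orbit by orbit, whether pure dimensionality always holds.

\begin{theorem}[Theorem \ref{thm.class}]\label{intro.class}
The non-empty Spaltenstein varieties of $e$ are all pure dimensional if and only if one of the following holds:
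\begin{itemize}
\item[(1)] $\bO_e$ is special;
\item[(2)] $G$ is of type B and $\lambda=[r,r,1]$ with $r$ even;
\item[(3)] $G$ is of type C and $\lambda=[2a,1^{2c}]$ with $a,c\ge1$.
\end{itemize}
\end{theorem}

In type D, therefore, pure dimensionality characterizes the special orbits. Case (1) contains Li's theorem. A note added to the arXiv version of \cite{Li20}, quoted in \cite{WW26}, asserts pure dimensionality under the weaker condition that $m_rm_{r+1}=0$ for all $r$. That extension is false; see Example \ref{ex.Li}.

Theorem \ref{intro.class} also shows that part of the duality in \cite{WW26} holds for all parabolic subgroups. For Springer dual special orbits and Langlands dual parabolic subgroups, the two Spaltenstein varieties have the same pure dimension and the same number of irreducible components modulo the centralizer (Corollary \ref{cor.dual}).

Our starting point is a stratification according to the nilpotent elements induced on the subquotients of an isotropic flag. For complete flags this goes back to Spaltenstein \cite{Spa82} and van Leeuwen \cite{vL89}. Each stratum has an explicit \emph{defect}, and Theorem \ref{intro.dim} comes from minimizing it. For Theorem \ref{intro.bound} we group the orbits into special pieces. By Kraft and Procesi \cite{KP89}, a special piece is a finite quotient of a smooth variety, so intersections in it satisfy the usual dimension inequality. This reduces the theorem to flags with one step.

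We do not treat the exceptional groups. For an orbit outside the list in Theorem \ref{intro.class}, we do not determine exactly which $P$ give a pure dimensional fiber.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec.prelim} recalls special pieces and isotropic flags. Section \ref{sec.paths} constructs the stratification. Theorems \ref{intro.dim} and \ref{intro.bound} are proved in Sections \ref{sec.dim} and \ref{sec.piece}. Section \ref{sec.pure} contains the classification and the application to duality.

\section{Preliminaries on nilpotent orbits and flags}\label{sec.prelim}

Let $V=\mathbb C^N$ carry a nondegenerate form with $\langle v,w\rangle=\varepsilon\langle w,v\rangle$. It is convenient to use its full isometry group $\widetilde G$. We write $\bO_\lambda$ for the $\widetilde G$-orbit of Jordan type $\lambda$, and $Z_e$ and $\g_e$ for the centralizers of $e$ in $\widetilde G$ and $\g$. The symbol $\equiv$ means congruence modulo $2$.

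Let $c_r=\sum_{s\ge r}m_s$ be the column lengths of $\lambda$, so that $\kappa_r=c_1+\dots+c_r$ and $\kappa_0=0$. The closure order is given by $\lambda\le\gamma$ if and only if $\kappa_r(\lambda)\ge\kappa_r(\gamma)$ for all $r$. Moreover
\begin{equation}\label{eq.cent}
\dim\g_e=\frac12\Big(\sum_r c_r^2-\varepsilon\sum_{r\text{ odd}}m_r\Big).
\end{equation}
For these facts see \cite[Chapter 6]{CM93}.

Let $r$ be paired with $m_r>0$. To \emph{split $\lambda$ at $r$} is to replace two parts $[r,r]$ by $[r+1,r-1]$. This lowers $\kappa_r$ by one. It changes no other $\kappa_j$, and no $m_s$ with $s\ne r$ paired. Let $\lambda^{\spe}$ be obtained by splitting $\lambda$ once at each $r\in R(\lambda)$.

\begin{lemma}\label{lem.special}
The partition $\lambda$ is special if and only if $R(\lambda)=\emptyset$. In general $\lambda^{\spe}$ is the smallest special partition above $\lambda$, and
\[
\dim\bO_{\lambda^{\spe}}=\dim\bO_\lambda+\sum_{r\in R(\lambda)}m_r .
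\]
Splitting $\lambda$ at one non-special part does not change $\lambda^{\spe}$.
\end{lemma}

\begin{proof}
For paired $r$, the number $N-\kappa_r=\sum_{\lambda_i>r}(\lambda_i-r)$ has the parity of the number of unpaired parts greater than $r$. So the first assertion is the usual description of special partitions \cite[\S6.3]{CM93}.

Splitting at $r\in R(\lambda)$ removes $r$ from $R(\lambda)$ and, by \eqref{eq.cent}, raises the dimension of the orbit by $m_r$. It remains to prove minimality. Let $\gamma\ge\lambda$ be special and let $r\in R(\lambda)$. If $\kappa_r(\gamma)=\kappa_r(\lambda)$, the identity $m_r=2\kappa_r-\kappa_{r-1}-\kappa_{r+1}$ gives $m_r(\gamma)\ge m_r(\lambda)>0$. Then $r\in R(\gamma)$, which is impossible. Hence $\kappa_r(\gamma)<\kappa_r(\lambda)$ for every $r\in R(\lambda)$, and $\gamma\ge\lambda^{\spe}$.
\end{proof}

The \emph{special piece} of a special partition $\gamma$ is the locally closed set $\bS=\bigcup_{\lambda^{\spe}=\gamma}\bO_\lambda$. It contains $\bO_\gamma$ as a dense open subset.

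\begin{theorem}[Kraft--Procesi \cite{KP89}]\label{thm.KP}
Every special piece of an orthogonal or symplectic Lie algebra is the quotient of a smooth variety by a finite group.
\end{theorem}

We use this theorem only through the next lemma.

\begin{lemma}\label{lem.ineq}
Let $\bS$ be a special piece and $f\colon X\to\bS$ a morphism. Let $X$ have pure dimension $a$, and let $C\subset\bS$ be closed of pure dimension $b$. Then every component of $f^{-1}(C)$ has dimension at least $a+b-\dim\bS$.
\end{lemma}

\begin{proof}
Write $\bS=\widetilde\bS/\Gamma$ with $\widetilde\bS$ smooth, and denote base change to $\widetilde\bS$ by a tilde. For any variety $W$ over $\bS$, the map $\widetilde W\to W$ is finite and surjective, and $\Gamma$ is transitive on its fibers. It therefore preserves local dimensions. The base change of $f^{-1}(C)$ is the preimage of the diagonal under $\widetilde X\times\widetilde C\to\widetilde\bS\times\widetilde\bS$, and the diagonal is locally defined by $\dim\bS$ equations.
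\end{proof}

A \emph{type} is a sequence $\bp=(p_1,\dots,p_k;q)$ of non-negative integers with $2\sum p_i+q=N$. We impose no order on the $p_i$. Let $\cF_\bp$ be the variety of flags of isotropic subspaces $0=F_0\subset\dots\subset F_k$ with $\dim F_i/F_{i-1}=p_i$. Every parabolic subgroup $P\subset G$ is the stabilizer of such a flag, and its nilradical is
\[
\n(F_\bullet)=\{x\in\g\mid xF_i\subset F_{i-1}\ \text{for } 1\le i\le k,\ \ xF_k^\perp\subset F_k\}.
\]
We put $X_{e,\bp}=\{F_\bullet\in\cF_\bp\mid e\in\n(F_\bullet)\}$. The number \eqref{eq.expected} becomes
\begin{equation}\label{eq.d}
d(e,\bp)=\dim\cF_\bp-\tfrac12\dim\bO_\lambda=\frac12\Big(\dim\g_e-\sum_i p_i^2-\dim\g_q\Big).
\end{equation}

We have $X_{e,\bp}=\mu_P^{-1}(e)$ unless $\varepsilon=1$ and $q=0$. In that case $X_{e,\bp}$ is a disjoint union of two Spaltenstein varieties. If $\lambda$ has an odd part, then $Z_e$ exchanges them. Otherwise $\lambda$ is special, and we shall show that every component of $X_{e,\bp}$ has dimension $d(e,\bp)$. So it suffices to prove our results for $X_{e,\bp}$.

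We shall use two theorems of Spaltenstein. First, the Springer fiber $\cB_e$ is non-empty of pure dimension $\frac12(\dim\g_e-\operatorname{rank}\g)$ \cite{Spa77,Spa82}. Second, let $x$ be a nilpotent endomorphism of type $\gamma$ of a vector space $W$ of dimension $\sum p_i$. Consider the flags $0=F_0\subset\dots\subset F_k=W$ with $\dim F_i/F_{i-1}=p_i$ and $xF_i\subset F_{i-1}$. By \cite{Spa76}, they form a variety that is non-empty if and only if $\kappa_j(\gamma)\ge\sigma_j$ for all $j$, and its dimension is then
\begin{equation}\label{eq.typeA}
\frac12\Big(\sum_j c_j(\gamma)^2-\sum_i p_i^2\Big).
\end{equation}

\section{Steps, paths, and defects}\label{sec.paths}

Let $e\in\bO_\lambda$. Put $K_r=\ker e\cap\im e^{r-1}$ and $M_r=K_r/K_{r+1}$. The space $M_r$ has dimension $m_r$ and carries the nondegenerate form $(e^{r-1}v,e^{r-1}w)\mapsto\langle v,e^{r-1}w\rangle$. Its sign is $\varepsilon_r=(-1)^{r-1}\varepsilon$, so it is symplectic exactly when $r$ is paired.

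For a subspace $F\subset\ker e$, let $E_r$ be the image of $F\cap K_r$ in $M_r$. Let $b_r$ be the rank of the form on $E_r$, and put
\[
a_r=\dim E_r-b_r,\qquad u_r=m_r-2a_r-b_r .
\]
Since the radical of $\ker e$ is $K_2$, the subspace $F$ is isotropic in $V$ if and only if $b_1=0$.

\begin{definition}
A \emph{step} is a finitely supported sequence $\tau=(a_r,b_r,u_r)_{r\ge1}$ of non-negative integers such that $b_1=0$, and $b_r,u_r$ are even for paired $r$. Its \emph{source} $\lambda$ and \emph{target} $\lambda'$ are defined by
\[
m_r(\lambda)=u_r+2a_r+b_r,\qquad m_r(\lambda')=u_r+2a_{r+1}+b_{r+2}.
\]
Its \emph{size} is $p=\sum_r(a_r+b_r)$, and its \emph{defect} is
\[
\delta(\tau)=\frac12\sum_{r\ge1}u_r\,b_{r+1}.
\]
\end{definition}

Thus a step lowers $u_r$, $2a_r$, and $b_r$ of the parts equal to $r$ by $0$, $1$, and $2$ respectively.

\begin{proposition}\label{prop.step}
Let $\tau$ be a step of size $p$ from $\lambda$ to $\lambda'$. The subspaces $F\subset\ker e$ with invariants $\tau$ form a single $Z_e$-orbit $\Omega_\tau$. For $F\in\Omega_\tau$, let $\g'$ be the isometry Lie algebra of $F^\perp/F$ and $e'\in\g'$ the induced element. Then $e'$ has type $\lambda'$, and
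\begin{equation}\label{eq.Omega}
\dim\Omega_\tau=\tfrac12\big(\dim\g_e-\dim\g'_{e'}-p^2\big)-\delta(\tau).
\end{equation}
\end{proposition}

\begin{proof}
Write $V$ as an orthogonal sum $\bigoplus_rM_r\otimes J_r$, where $J_r$ is a Jordan block of size $r$. Then $\ker e=\bigoplus_r M_r$, and $Z_e$ contains the isometry group of each $M_r$. Let $r<s$, let $\phi\colon M_r\to M_s$ be linear, and let $\iota\colon J_r\to J_s$ be the inclusion of modules. The element $\phi\otimes\iota-(\phi\otimes\iota)^*$ lies in $\g_e$ and acts on $\ker e$ as $\phi$, because $\iota^*$ kills the socle of $J_s$. Hence the image of $Z_e^\circ$ in $\mathrm{GL}(\ker e)$ contains the unipotent radical of the stabilizer of $K_\bullet$. So $F$ is conjugate to $\bigoplus_r E_r$, and Witt's theorem gives transitivity.

Assume $F=\bigoplus_r E_r$. Write $M_r=(A\oplus A^*)\perp B\perp U$ with $A,A^*$ isotropic and $E_r=A\oplus B$. Passing to $F^\perp/F$ removes the socles of the blocks in $(A\oplus B)\otimes J_r$ and the tops of the blocks in $(A^*\oplus B)\otimes J_r$. So $e'$ has type $\lambda'$.

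Put $f_r=a_r+b_r$. The possible $E_r$ form a subvariety of codimension $a_r(a_r+\varepsilon_r)/2$ in the Grassmannian of $M_r$. The subspaces $F$ with given $E_r$ form an affine space of dimension $\sum_{r<s}f_r(m_s-f_s)$. Therefore
\[
\dim\Omega_\tau=\sum_r f_rc_r-\frac{p^2}2-\frac12\sum_r(f_r^2+a_r^2+\varepsilon_ra_r).
\]
The column lengths drop by $t_r:=c_r(\lambda)-c_r(\lambda')=2a_r+b_r+b_{r+1}$. By \eqref{eq.cent},
\[
\tfrac12(\dim\g_e-\dim\g'_{e'})=\frac12\sum_r c_rt_r-\frac14\sum_r t_r^2-\frac12\sum_r\varepsilon_ra_r .
\]
Using $b_1=0$, we find
\begin{align*}
\frac12\sum_r c_rt_r&=\sum_r f_rc_r+\frac12\sum_r m_rb_{r+1},\\
\frac14\sum_r t_r^2&=\frac12\sum_r(f_r^2+a_r^2)+\frac12\sum_r(m_r-u_r)b_{r+1}.
\end{align*}
Substitution gives \eqref{eq.Omega}.
\end{proof}

\begin{lemma}\label{lem.kappa}
For a step of size $p$ from $\lambda$ to $\lambda'$, we have
\begin{align}
\kappa_j(\lambda)-\kappa_j(\lambda')&=b_{j+1}+2\sum_{l\le j}(a_l+b_l)&&(j\ge0),\label{eq.stay}\\
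\kappa_j(\lambda)-\kappa_{j-2}(\lambda')-2p&=u_{j-1}+2\sum_{l\ge j}(a_l+u_l)&&(j\ge2).\label{eq.move}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq.stay} is $t_1+\dots+t_j$. By \eqref{eq.stay} for $j-2$, the left side of \eqref{eq.move} equals $c_{j-1}+c_j+b_{j-1}-2\sum_{l\ge j-1}(a_l+b_l)$. Now substitute $c_{j-1}+c_j=m_{j-1}+2\sum_{l\ge j}m_l$.
\end{proof}

A \emph{path} of type $\bp$ from $\lambda$ is a sequence $T$ of steps
\[
\lambda=\lambda^{(0)}\xrightarrow{\ \tau_1\ }\lambda^{(1)}\xrightarrow{\ \tau_2\ }\cdots\xrightarrow{\ \tau_k\ }\lambda^{(k)}=[1^q]
\]
of sizes $p_1,\dots,p_k$. Its defect is $\delta(T)=\sum_i\delta(\tau_i)$. A flag in $X_{e,\bp}$ defines a path, in which $\tau_i$ records the invariants of $F_i/F_{i-1}$ inside $F_{i-1}^\perp/F_{i-1}$. Let $X_T$ be the set of flags with path $T$.

\begin{proposition}\label{prop.strata}
We have $X_{e,\bp}=\bigsqcup_TX_T$. Each $X_T$ is non-empty, locally closed, and of pure dimension $d(e,\bp)-\delta(T)$.
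\end{proposition}

\begin{proof}
The map $F_\bullet\mapsto F_1$ makes $X_T$ a $Z_e$-homogeneous fiber bundle over $\Omega_{\tau_1}$. Its fiber is the stratum of $(\tau_2,\dots,\tau_k)$ for $e'$. Use induction on $k$, together with \eqref{eq.d} and \eqref{eq.Omega}.
\end{proof}

\section{The dimension of Spaltenstein varieties}\label{sec.dim}

With $\pi_r$ as in \eqref{eq.pi}, put $w_r=\kappa_r-\pi_r$ and
\[
\Delta(\lambda,\bp)=\frac12\sum_{r\in R(\lambda)}\max(0,\ m_r+1-w_r).
\]
For paired $r$ the number $\pi_r$ is even, so $w_r\equiv\kappa_r$.

\begin{theorem}\label{thm.dim}
If $X_{e,\bp}\neq\emptyset$, then $\dim X_{e,\bp}=d(e,\bp)-\Delta(\lambda,\bp)$.
\end{theorem}

By Proposition \ref{prop.strata}, we must show that the least defect of a path is $\Delta(\lambda,\bp)$. Note that in any path the parts of $\lambda^{(i)}$ are at most $2(k-i)+1$. We begin with the lower bound on the defect.

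\begin{lemma}\label{lem.lower}
Let $T$ be a path of type $\bp$ from $\lambda$. Then $w_r\ge0$ for $0\le r\le 2k+1$, and $\delta(T)\ge\Delta(\lambda,\bp)$.
\end{lemma}

\begin{proof}
Fix $r\le2k+1$. Let $I\subset\{1,\dots,k\}$ index the $\lfloor r/2\rfloor$ largest $p_i$. Put $j_0=r$, and put $j_i=j_{i-1}-2$ if $i\in I$ and $j_i=j_{i-1}$ otherwise. Let $s_i$ be the quantity \eqref{eq.move} if $i\in I$, and \eqref{eq.stay} if $i\notin I$, for the step $\tau_i$ and $j=j_{i-1}$. The sum telescopes:
\[
s_1+\dots+s_k=w_r .
\]
Each $s_i$ is non-negative, which proves the first assertion.

For every paired $j$, group the parts of $\lambda$ equal to $j$ into pairs, and follow these pairs along $T$. At a given step, choose $u_j/2$ of the pairs of length $j$ to \emph{stay}, $b_j/2$ to \emph{move} to length $j-2$, and the other $a_j$ to \emph{break}. The step also creates $a_{j+1}$ new pairs of length $j$. A pair that reaches length $0$ stays from then on.

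Call a pair of length $j\geq1$ \emph{crossed} at a step if it stays and $b_{j+1}>0$, or if it moves and $u_{j-1}>0$. Exactly one of two consecutive positive integers is paired, so
\[
\delta(\tau)=\sum_{j\text{ paired}}\frac{u_j}2\,b_{j+1}+\sum_{j\ge2\text{ paired}}\frac{b_j}2\,u_{j-1}.
\]
Hence $\delta(T)$ is at least the number of pairs of $\lambda$ that are crossed at some step.

Now let $r\in R(\lambda)$, so that $w_r$ is odd. Say that a pair of length $r$ in $\lambda$ \emph{follows $I$} if it moves at the steps in $I$ and stays at all others. A pair that first deviates from this rule at step $i$ has length $j=j_{i-1}$ just before that step. There are at most $a_j+u_j/2$ such pairs if $i\in I$, and at most $a_j+b_j/2$ if $i\notin I$. By Lemma \ref{lem.kappa}, this number is at most $\lfloor s_i/2\rfloor$ in both cases. So at least
\[
\frac{m_r}2-\frac{w_r-1}2
\]
pairs follow $I$. Some $s_i$ is odd. For this $i$ we have $j_{i-1}\ge1$, and Lemma \ref{lem.kappa} shows that every pair following $I$ is crossed at step $i$. Pairs of $\lambda$ with different lengths are distinct, so summing over $r\in R(\lambda)$ completes the proof.
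\end{proof}

For the opposite inequality we shall be free to enlarge the numbers $\sigma_j$.

\begin{lemma}\label{lem.mono}
Let $\bp$ and $\bp'$ be types with the same $q$, and suppose $\sigma_j(\bp')\ge\sigma_j(\bp)$ for all $j$. If there is a path $T'$ of type $\bp'$ from $\lambda$, then there is a path $T$ of type $\bp$ from $\lambda$ with $\delta(T)\le\delta(T')$.
\end{lemma}

\begin{proof}
Let $\mathcal W_\gamma$ be the variety of isotropic subspaces $W$ of dimension $(N-q)/2$ such that $eW^\perp\subset W$ and $e|_W$ has type $\gamma$. Applying \eqref{eq.typeA} to the fibers of $F_\bullet\mapsto F_k$ gives
\[
\dim X_{e,\bp}+\frac12\sum_i p_i^2=\max_\gamma\Big(\dim\mathcal W_\gamma+\frac12\sum_j c_j(\gamma)^2\Big).
\]
Here $\gamma$ runs over the partitions with $\mathcal W_\gamma\ne\emptyset$ and $\kappa_j(\gamma)\ge\sigma_j(\bp)$ for all $j$. This range contains the corresponding range for $\bp'$. By \eqref{eq.d}, the number $d(e,\bp)+\frac12\sum p_i^2$ depends only on $e$ and $q$. Thus $d(e,\bp)-\dim X_{e,\bp}\le d(e,\bp')-\dim X_{e,\bp'}$, and Proposition \ref{prop.strata} applies.
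\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dim}]
It remains to find a path of type $\bp$ with defect at most $\Delta(\lambda,\bp)$.

\medskip\noindent\textbf{Types B and D}: In this part $m_r,c_r,\kappa_r$ always refer to $\lambda$. For $0\le j\le k$, put
\[
h_j=\min_{0\le i\le j}(\kappa_{2i+1}-2\sigma_i).
\]
The inequalities $w_{2i+1}\ge0$ and $w_{2i}\ge0$ give
\[
c_1=h_0\ge h_1\ge\dots\ge h_k=q,\qquad h_j\ge c_{2j+1}.
\]
Since even parts have even multiplicity, $\kappa_{2i+1}\equiv N$ for all $i$, and hence $h_j\equiv N$.

Let $\lambda^{(j)}$ be the partition with column lengths $h_j,c_{2j+2},c_{2j+3},\dots$. Then $\lambda^{(0)}=\lambda$ and $\lambda^{(k)}=[1^q]$. For $1\le j\le k$, put $v=h_j-c_{2j+1}\geq0$. Define a step from $\lambda^{(j-1)}$ by lowering every part $\ge3$ by $2$ and setting
\begin{equation}\label{eq.construct}
\begin{gathered}
a_2=\min\big(m_{2j}/2,\ \lfloor v/2\rfloor\big),\qquad b_2=m_{2j}-2a_2,\qquad u_2=0,\\
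u_1=v-2a_2,\qquad 2a_1=(h_{j-1}-c_{2j})-u_1=h_{j-1}-h_j-b_2 .
\end{gathered}
\end{equation}
The last expression is even, and it is non-negative if $b_2=0$. If $b_2>0$, then $u_1\le1$, so the first expression for $2a_1$ is at least $-1$. Thus $a_1$ is always a non-negative integer. The target has $v+m_{2j+1}=h_j-c_{2j+2}$ parts equal to $1$, so it is $\lambda^{(j)}$.

We obtain a path $T'$ of some type $\bp'=(p'_1,\dots,p'_k;q)$, and
\[
2(p_1'+\dots+p_j')=N-|\lambda^{(j)}|=\kappa_{2j+1}-h_j\ge2\sigma_j(\bp).
\]
The $j$-th step has defect $u_1b_2/2$. Suppose this is nonzero. Then $u_1=1$ and $v$ is odd. Also $h_{j-1}-h_j\ge b_2>0$, so $h_j=\kappa_{2j+1}-2\sigma_j$ and $v=w_{2j}$. Hence $2j\in R(\lambda)$, and the defect of the step is $(m_{2j}+1-w_{2j})/2$. Therefore $\delta(T')\le\Delta(\lambda,\bp)$, and Lemma \ref{lem.mono} gives the required path.

\medskip\noindent\textbf{Type C}: We reduce to the previous case by taking complements. Fix $\ell\ge N$, and add zero parts so that each partition has exactly $\ell$ parts. Put $L_i=2(k-i)+1$. In a path from $\lambda$, replace each part $r$ of $\lambda^{(i)}$ by $L_i-r$. This exchanges odd and even parts, and it exchanges lowering by $0$ with lowering by $2$. The result is an orthogonal path from the complement $\lambda^*$ of $\lambda$, of type
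\[
\bp^*=(\ell-p_1,\dots,\ell-p_k;\ \ell-q).
\]
The same operation turns every orthogonal path of type $\bp^*$ from $\lambda^*$ into a symplectic path. Here one needs the number of zero parts to be even at each stage. This holds because the number of nonzero parts is congruent to $|\lambda^*|=\ell L_0-N\equiv\ell$.

The bijection preserves defects. Indeed, $2\delta(\tau)$ counts the ways to choose a part lowered by $0$ and a part one unit longer lowered by $2$, and taking complements exchanges their roles.

Finally, let $r\le L_0$ be odd and put $r^*=L_0-r$. Directly from the definitions,
\[
m_{r^*}(\lambda^*)=m_r(\lambda),\qquad
\kappa_{r^*}(\lambda^*)=\ell r^*-N+\kappa_r(\lambda),\qquad
\pi_{r^*}(\bp^*)=\ell r^*-N+\pi_r(\bp).
\]
The value $r=L_0$ is not a non-special part, since $\kappa_{L_0}=N$ is even. Hence $R(\lambda^*)=L_0-R(\lambda)$ and $\Delta(\lambda^*,\bp^*)=\Delta(\lambda,\bp)$. The result follows from the orthogonal case.
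\end{proof}

\begin{remark}\label{rem.sharp}
For every $\lambda$ there is a type $\bp$ with $X_{e,\bp}\neq\emptyset$ and $\Delta(\lambda,\bp)=\frac12\sum_{r\in R(\lambda)}m_r$. In types B and D, choose $k$ with $2k+1\ge\lambda_1$. Take $h_j=c_{2j+1}$ if $\kappa_{2j}$ is even, and $h_j=c_{2j+1}+1$ otherwise. Then $h_j\equiv N$ and $u_1\le1$, so \eqref{eq.construct} again defines a path. Its type satisfies $\sigma_j\ge\lfloor\kappa_{2j}/2\rfloor$, whence $w_r=1$ for all $r\in R(\lambda)$. Type C follows by taking complements.
\end{remark}

\begin{example}
Let $\lambda=[2^4,1]$ in $\mathfrak{so}_9$, so that $R(\lambda)=\{2\}$, $m_2=4$, and $\kappa_2=9$. For the types $(2,2;1)$, $(3,1;1)$, $(4;1)$, we get $d=6,5,2$ and $\Delta=0,1,2$. The Spaltenstein varieties have dimensions $6$, $4$, and $0$.
\end{example}

\section{Spaltenstein varieties over a special piece}\label{sec.piece}

We first treat a single step, now letting the nilpotent element vary. Fix an isotropic subspace $F$ of dimension $p$, with stabilizer $Q\subset\widetilde G$. Let $\g'$ be the isometry Lie algebra of $F^\perp/F$, and consider
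\[
\rho\colon\ \{x\in\g\mid xF=0\}\longrightarrow\g'.
\]
This is a linear surjection whose kernel has dimension $\dim\widetilde G/Q$.

By Proposition \ref{prop.step}, the nilpotent $Q$-orbits $H_\tau$ in the domain of $\rho$ are indexed by the steps $\tau$ of size $p$ whose source is a partition of $N$. Counting pairs $(x,F)$ in two ways gives $\dim H_\tau+\dim\widetilde G/Q=\dim\bO_\lambda+\dim\Omega_\tau$. With \eqref{eq.Omega}, we obtain
\begin{equation}\label{eq.H}
\begin{split}
\dim H_\tau&=\tfrac12(\dim\bO_\lambda+\dim\bO_{\lambda'})-\delta(\tau)\\
&=\dim\rho^{-1}(\bO_{\lambda'})-\dim\Omega_\tau-2\delta(\tau).
\end{split}
\end{equation}

Write $\tau\prec\tilde\tau$ if $\tau\ne\tilde\tau$ and $H_\tau\subset\overline H_{\tilde\tau}$. This is also the closure order on the $\widetilde G$-orbits of pairs $(x,F)$. We write steps additively, as $\tau=\sum_r(a_r\sA_r+b_r\sB_r+u_r\sU_r)$, with $\sU_0=0$. Addition of steps corresponds to orthogonal direct sum. So $\tau\prec\tilde\tau$ implies $\tau+\theta\prec\tilde\tau+\theta$ for every step $\theta$.

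\begin{lemma}\label{lem.moves}
Let $r$ be paired and $s\ge1$. The following relations hold. The last two columns show how the source and target of the right side arise from those of the left side.
\[
\begin{array}{cllll}
&&&\text{source}&\text{target}\\[2pt]
(1)&\sA_r\prec\sB_{r+1}+\sU_{r-1}&&\text{split at }r&\text{same}\\
(2)&2\sU_r\prec\sU_{r+1}+\sU_{r-1}&&\text{split at }r&\text{split at }r\\
(3)&2\sU_r+\sB_{r+1}\prec\sA_{r+1}+\sU_{r-1}&&\text{split at }r&\text{same}\\
(4)&2\sB_r\prec\sB_{r+1}+\sB_{r-1}&(r\ge3)&\text{split at }r&\text{split at }r-2\\
(5)&2\sB_r+\sU_{r-1}\prec\sB_{r+1}+\sA_{r-1}&(r\ge2)&\text{split at }r&\text{same}\\
(6)&\sA_{r+1}\prec\sB_{r+1}+\sU_{r+1}&&\text{same}&\text{split at }r\\
(7)&2\sU_r+\sB_{r+1}\prec\sA_r+\sU_{r+1}&&\text{same}&\text{split at }r\\
(8)&2\sB_{r+2}+\sU_{r+1}\prec\sA_{r+2}+\sB_{r+1}&&\text{same}&\text{split at }r\\
(9)&2\sU_s+2\sB_{s+1}\prec\sA_s+\sA_{s+1}&&\text{same}&\text{same}
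\end{array}
\]
\end{lemma}

\begin{proof}
The sources and targets are read off from the definition. Write each relation as $\tau\prec\tilde\tau$.

In (1)--(5) we have $\delta(\tilde\tau)=0$, and $\Omega_{\tilde\tau}$ is finite. Indeed, the subspace $F$ is $K_{r+1}$ in (1), zero in (2), and the whole kernel in (4). In (3) and (5), it is determined by an isotropic line in the orthogonal plane $M_{r+1}$ or $M_{r-1}$. Let $\gamma$ be the target of $\tilde\tau$. By \eqref{eq.H}, the orbit $H_{\tilde\tau}$ is dense in every fiber of $\rho$ over $\bO_\gamma$. Its closure is therefore $\rho^{-1}(\overline\bO_\gamma)$, which contains $H_\tau$.

In (6)--(9) we fix $e$ and move $F$ inside $\ker e$. In (6)--(8) all subspaces of $\ker e$ of dimension $p$ are isotropic, and a general one has invariants $\tilde\tau$. In (9), choose a basis $v,v'$ of $F=M_{s+1}$ and a nonzero $w\in M_s$, with $v$ isotropic in $M_{s+1}$ and $w$ isotropic in $M_s$. The span of $v$ and $v'+tw$ has invariants $\tilde\tau$ for $t\ne0$.
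\end{proof}

\begin{proposition}\label{prop.one}
Let $\bS\subset\g$ and $\bS'\subset\g'$ be special pieces. Then $\bS\cap\rho^{-1}(\bS')$ is empty or of pure dimension $\frac12(\dim\bS+\dim\bS')$.
\end{proposition}

\begin{proof}
Let $\tau$ be maximal for $\prec$ among the steps with $H_\tau\subset\bS\cap\rho^{-1}(\bS')$. Let $\lambda$ and $\lambda'$ be its source and target. By \eqref{eq.H}, it suffices to show that $\lambda$ and $\lambda'$ are special and that $\delta(\tau)=0$.

Splitting at a non-special part preserves the special piece. So maximality forbids applying Lemma \ref{lem.moves} to a summand of $\tau$ whenever all the splittings involved are at non-special parts. We shall use the following consequences of Lemma \ref{lem.kappa}:
\begin{equation}\label{eq.parity}
\kappa_r(\lambda)-\kappa_r(\lambda')\equiv b_{r+1},\qquad
\kappa_r(\lambda)-\kappa_{r-2}(\lambda')\equiv u_{r-1}\quad(r\ge2).
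\end{equation}

Suppose $r\in R(\lambda)$. One of $a_r,u_r,b_r$ is positive, and the last two are even.
\begin{itemize}
\item If $a_r>0$, then (1) applies.
\item If $u_r>0$ and $b_{r+1}>0$, then (3) applies. If $u_r>0$ and $b_{r+1}=0$, then $r\in R(\lambda')$ by \eqref{eq.parity}, and (2) applies.
\item If $b_r>0$ and $u_{r-1}>0$, then (5) applies. If $b_r>0$ and $u_{r-1}=0$, then $\kappa_{r-2}(\lambda')$ is odd. So $r\ge3$ and $r-2\in R(\lambda')$, and (4) applies.
\end{itemize}
Each case contradicts maximality, so $\lambda$ is special.

Suppose $r\in R(\lambda')$. One of $a_{r+1},u_r,b_{r+2}$ is positive. If $a_{r+1}>0$, then (6) applies. If $u_r>0$, then $\kappa_r(\lambda)$ is even, so $b_{r+1}$ is odd and (7) applies. If $b_{r+2}>0$, then $\kappa_{r+2}(\lambda)$ is even, so $u_{r+1}$ is odd and (8) applies. Hence $\lambda'$ is special.

Finally, suppose $u_sb_{s+1}>0$. If $s$ is paired, then $\kappa_s(\lambda)$ and $\kappa_s(\lambda')$ are even, so $b_{s+1}$ is even. If $s+1$ is paired, then $\kappa_{s+1}(\lambda)$ and $\kappa_{s-1}(\lambda')$ are even, so $u_s$ is even. In both cases $u_s,b_{s+1}\ge2$, and (9) applies. Hence $\delta(\tau)=0$.
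\end{proof}

\begin{theorem}\label{thm.piece}
Let $\bS$ be a special piece and let $\n=\n(F_\bullet)$ with $F_\bullet\in\cF_\bp$.
\begin{itemize}
\item[(1)] The variety $\bS\cap\n$ is empty or of pure dimension $\frac12\dim\bS$.
\item[(2)] For $e\in\bO_\lambda\subset\bS$, every component of $X_{e,\bp}$ has dimension at least
\[
\dim\cF_\bp-\tfrac12\dim\bS=d(e,\bp)-\frac12\sum_{r\in R(\lambda)}m_r .
\]
\end{itemize}
In particular, if $\lambda$ is special, every component of $X_{e,\bp}$ has dimension $d(e,\bp)$.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop.strata}, if $\bO_\lambda$ meets $\n$ then
\[
\dim(\bO_\lambda\cap\n)=\dim\bO_\lambda+\dim X_{e,\bp}-\dim\cF_\bp\le\tfrac12\dim\bO_\lambda .
\]
Thus $\dim(\bS\cap\n)\le\frac12\dim\bS$. We prove the opposite inequality at each point $x\in\bS\cap\n$ by induction on $k$. If $k=0$, then $\n=0$ and $\bS=\{0\}$.

For $k>0$, take $F=F_1$. Then $\n=\rho^{-1}(\n')$, where $\n'$ belongs to the induced flag in $F^\perp/F$. Let $\bS'$ be the special piece containing $\rho(x)$. Apply Lemma \ref{lem.ineq} to
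\[
\rho\colon\bS\cap\rho^{-1}(\bS')\longrightarrow\bS',\qquad C=\bS'\cap\n'.
\]
The preimage of $C$ contains $x$ and lies in $\bS\cap\n$. By Proposition \ref{prop.one} and induction, its dimension at $x$ is at least
\[
\tfrac12(\dim\bS+\dim\bS')+\tfrac12\dim\bS'-\dim\bS'=\tfrac12\dim\bS .
\]

(2) By (1), the variety of pairs $(x,F_\bullet)\in\bS\times\cF_\bp$ with $x\in\n(F_\bullet)$ is empty or of pure dimension $\dim\cF_\bp+\frac12\dim\bS$. Apply Lemma \ref{lem.ineq} to its projection to $\bS$, with $C=\{e\}$, and use Lemma \ref{lem.special}.
\end{proof}

\begin{remark}
For every $\lambda$, the top-dimensional components of $X_{e,\bp}$ are the closures of the components of the strata with $\delta(T)=\Delta(\lambda,\bp)$. By Theorems \ref{thm.dim} and \ref{thm.piece}, there are no other components if $w_r=1$ for all $r\in R(\lambda)$. For complete flags, the paths of defect zero are the admissible domino tableaux of \cite{Spa82,vL89}.
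\end{remark}

\section{Pure dimensionality and duality}\label{sec.pure}

Call $\lambda$ \emph{pure} if $X_{e,\bp}$ is empty or pure dimensional for every $\bp$.

\begin{theorem}\label{thm.class}
The pure partitions are the special partitions, the orthogonal partitions $[r,r,1]$ with $r$ even, and the symplectic partitions $[2a,1^{2c}]$ with $a,c\ge1$.
\end{theorem}

We shall reduce every other partition to one of four basic families. Call a step $\tau$ of size $p$ \emph{open} if $\Omega_\tau$ is open in the variety of $p$-dimensional isotropic subspaces of $\ker e$. From now on we omit the terms $\sU_r$ when writing a step.

\begin{lemma}\label{lem.open}
If an open step has a pure source, then it has a pure target.

Let $r$ be the smallest part of $\lambda$, where the part $1$ is disregarded if $m_1=1$. Then the following steps from $\lambda$ are open:
\begin{itemize}
\item $\sA_r$, if $r$ is paired or $r=1$;
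\item $\sB_r$, if $r\ge2$ is not paired;
\item $2\sB_r$, if $r\ge2$ is paired.
\end{itemize}
\end{lemma}

\begin{proof}
For an open step $\tau$, the flags with $F_1\in\Omega_\tau$ form an open subset of $X_{e,(p,\bp')}$. This subset is a homogeneous fiber bundle over $\Omega_\tau$ with fiber $X_{e',\bp'}$, which proves the first assertion.

By the choice of $r$, every isotropic subspace $F\subset\ker e$ lies in $K_r$. The listed steps are defined by two open conditions: $F\cap K_{r+1}=0$, and the form on $E_r$ has the largest possible rank.
\end{proof}

\begin{lemma}\label{lem.basic}
The following partitions are not pure:
\begin{itemize}
\item[(a)] orthogonal $[\alpha,2,2,1]$, where $\alpha\ne\emptyset$ has all parts $\ge2$;
\item[(b)] orthogonal $[r,r,\beta]$, where $r$ is even and $\beta$ is a partition of $3$ with all parts $<r$;
\item[(c)] symplectic $[s,3,3]$, where $s\ge4$ is even;
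\item[(d)] symplectic $[\alpha,1,1]$, where $\alpha$ has an odd number $h\ge3$ of parts, all $\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we choose $\bp$ with $X=X_{e,\bp}\ne\emptyset$ and $\Delta(\lambda,\bp)=0$. Then $\dim X=d:=d(e,\bp)$ by Theorem \ref{thm.dim}. In (a)--(c) we exhibit a non-empty open union of strata of positive defect, which must have smaller dimension.

(a) Take $\bp=(2,1,\dots,1;q)$ with $q\le1$, so that $\pi_r\le r+2$ for even $r$. We have $\kappa_2=1+2c_2\ge m_2+5$, because $c_2\ge\max(3,m_2)$ and $m_2$ is even. For an even part $r\ge4$, we have $\kappa_r\ge rm_r+5\ge m_r+r+3$. Thus $\Delta=0$. The open step $2\sB_2$ has defect $1$. It extends to a path of type $\bp$ because Springer fibers are non-empty.

(b) Take $\bp=(1,2,\dots,2;1)$ with $r/2$ entries equal to $2$. Then $R(\lambda)=\{r\}$, $\kappa_r=2r+3$, and $\pi_r=2r$, so $\Delta=0$. An open step of size one leads to $[r,r,1]$. Continue with the open steps $2\sB_r,2\sB_{r-2},\dots,2\sB_2$. The stratum of this path is open, and its last step has defect $1$.

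(c) Take $\bp=(2,1,\dots,1;2)$ with $s/2$ entries equal to $1$. Then $R(\lambda)=\{3\}$, $\kappa_3=9$, and $\pi_3=6$, so $\Delta=0$. The open step $2\sB_3$ leads to $[s,1,1]$, and it can be continued by $\sB_s,\sB_{s-2},\dots,\sB_2$. Every continuation has positive defect, since $\Delta([s,1,1],(1,\dots,1;2))=1$.

(d) Take $\bp=(1,\dots,1;2)$ with $k=|\alpha|/2$ entries equal to $1$. Then $\pi_r\le r+1$ for odd $r$. We have $\kappa_1=h+2\ge5$, and $\kappa_r\ge rm_r+2\ge m_r+r+2$ for an odd part $r\ge3$. Thus $\Delta=0$.

Write $V=V_0\perp M$, where $e_0=e|_{V_0}$ has type $\alpha$ and $M$ is a plane killed by $e$. Let $\Sigma=\Sp(M)\subset Z_e^\circ$. If $\Sigma$ fixes $F_\bullet$, it preserves a complete flag in $F_k$ and so acts trivially on $F_k$. Hence the fixed locus $X^\Sigma$ consists of the flags with $F_k\subset V_0$; it is the Springer fiber $\cB_{e_0}$. We claim that
\begin{equation}\label{eq.divisor}
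\dim\,(Z_e^\circ\cdot X^\Sigma)=d-1 .
\end{equation}

Along the path of a flag in $X^\Sigma$ we always have $u_1\ge2$. Since $\kappa_1$ goes from the odd number $h+2$ to $2$, some step has $b_2$ odd by \eqref{eq.stay}. So the path has positive defect, and the dimension in \eqref{eq.divisor} is at most $d-1$.

For the other inequality, decompose $V_0$ orthogonally into one even Jordan block and $(h-1)/2$ sums of two blocks. We can arrange that the two blocks in each sum are either odd and equal, or both even. Each summand has a cyclic Lagrangian submodule. This is clear for one even block and for a hyperbolic pair of odd blocks. For even sizes $s\ge s'$, choose generators $x,x'$ with $\langle x,e^ix\rangle=0$ for $i\ne s-1$ and $\langle x',e^ix'\rangle=0$ for $i\ne s'-1$. Then $e^{(s-s')/2}x+zx'$ generates such a submodule for a suitable $z\in\mathbb C$.

It follows that the open set
\[
Y_0=\{F_\bullet\in\cB_{e_0}\mid \dim(F_k\cap\ker e_0)\le(h+1)/2\}
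\]
is non-empty, so $\dim Y_0=\dim\cB_{e_0}$. The $Z_e^\circ$-orbit of $M$ consists of all complements to $\ker e_0$ in $\ker e$, and has dimension $2h$. Hence the pairs $(gM,gF_\bullet)$ with $g\in Z_e^\circ$ and $F_\bullet\in Y_0$ form a family of dimension $2h+\dim\cB_{e_0}$. If $(M',F_\bullet)$ is in this family and $F_\bullet\in Y_0$, then
\[
M'\subset F_k^\perp\cap\ker e=(F_k\cap\ker e_0)\oplus M .
\]
So the fibers of the projection to $X$ have dimension at most $h+1$, and $\dim(Z_e^\circ\cdot Y_0)\ge\dim\cB_{e_0}+h-1$. By \eqref{eq.cent} and \eqref{eq.d}, we have $d=\dim\cB_{e_0}+h$. This proves \eqref{eq.divisor}.

Suppose that $X$ has pure dimension $d$, and let $\widetilde X$ be its normalization. The group $Z_e^\circ$ acts on $\widetilde X$. Since $\Sigma$ is connected, $\widetilde X^\Sigma$ is the preimage of $X^\Sigma$. So the closure $D$ of $Z_e^\circ\cdot\widetilde X^\Sigma$ has dimension $d-1$. As $\widetilde X$ is smooth in codimension one, there is a point $y\in\widetilde X^\Sigma$ at which $\widetilde X$ is smooth and $D$ is a smooth hypersurface.

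The group $\Sigma\cong\mathrm{SL}_2$ acts trivially on the line $T_y\widetilde X/T_yD$. By complete reducibility, $(T_y\widetilde X)^\Sigma\not\subset T_yD$. On the other hand, the fixed locus of a reductive group in a smooth variety is smooth, and its tangent space is the space of fixed vectors \cite{Ive72}. This contradicts $\widetilde X^\Sigma\subset D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.class}]
Special partitions are pure by Theorem \ref{thm.piece}. In checking purity we may assume that all $p_i>0$.

\medskip\noindent\textbf{Types B and D}: Let $\lambda=[r,r,1]$ with $r$ even. Then $F_1$ lies in the plane $K_r$. If $p_1=1$, the only possible first step is $\sA_r$, whose target $[r-1,r-1,1]$ is special. If $p_1=2$, the only possible first step is $2\sB_r$, with target $[r-2,r-2,1]$. So $\lambda$ is pure by induction on $r$.

Now let $\lambda$ be any other non-special partition, and choose $r\in R(\lambda)$. Write $\lambda=[\alpha,r,r,\beta]$, where the parts of $\alpha$ are $\ge r$ and those of $\beta$ are $<r$. Since $\kappa_r$ is odd, so is $|\beta|$. As long as $\beta\ne[1]$, Lemma \ref{lem.open} gives an open step of size one that lowers $|\beta|$ by $2$. If $\alpha=\emptyset$, then $|\beta|\ge3$, and we reach case (b) of Lemma \ref{lem.basic}. If $\alpha\ne\emptyset$, we reach $[\alpha,r,r,1]$, and open steps of size two then lead to case (a). Hence $\lambda$ is not pure.

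\medskip\noindent\textbf{Type C}: Let $\lambda=[2a,1^{2c}]$. In a path $T$ from $\lambda$, let $i$ be the index of the step that lowers the even part from $2$ to $0$. No other step has positive defect, and
\[
\delta(T)=\tfrac12|\lambda^{(i)}|=q/2+p_{i+1}+\dots+p_k .
\]
Take a flag in $X_T$ and keep $F_1,\dots,F_{i-1}$ fixed. The element $e'$ induced on $F_{i-1}^\perp/F_{i-1}$ has rank one, and $\ker e'=(\im e')^\perp$. So the only condition on the rest of the flag is $\im e'\subset F_k/F_{i-1}$. This defines an irreducible variety whose general point satisfies $\im e'\not\subset F_{k-1}/F_{i-1}$. Hence the union of the strata with $i=k$ is dense in $X_{e,\bp}$. These strata all have defect $q/2$, so $\lambda$ is pure.

Now let $\lambda$ be any other non-special partition, and choose $r\in R(\lambda)$. Write $\lambda=[\alpha,r,r,\beta]$, where the parts of $\alpha$ are $>r$ and those of $\beta$ are $\le r$. Since $\kappa_r$ is odd, $\alpha$ has an odd number of parts. Open steps of size one remove $\beta$, and open steps of size two then lower $r$ by $2$ at a time. If $\alpha$ has at least three parts, we reach case (d). If $\alpha$ has one part, then $r\ge3$ because $\lambda$ is not a hook, and we reach case (c). Hence $\lambda$ is not pure.
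\end{proof}

\begin{example}\label{ex.Li}
Let $\lambda=[4,4,1,1,1]$ in $\mathfrak{so}_{11}$ and $\bp=(1,2,2;1)$. Then $m_rm_{r+1}=0$ for all $r$, and $\dim X_{e,\bp}=4$ by Theorem \ref{thm.dim}. A flag with $F_1\not\subset\im e$ is determined by $F_1$, which varies in an open subset of a quadric in $\mathbb P(\ker e)=\mathbb P^4$. So $X_{e,\bp}$ also has a component of dimension $3$.
\end{example}

We end with the application to duality. The groups $\SO_{2n+1}$ and $\Sp_{2n}$ have the same Weyl group $W$. Let $A(e)$ be the component group of the centralizer of $e$, and let $\chi_e=H^{\mathrm{top}}(\cB_e)^{A(e)}$ be the Springer representation of $W$. Special orbits $\bO_e\subset\mathfrak{so}_{2n+1}$ and $\bO_{e'}\subset\mathfrak{sp}_{2n}$ are \emph{Springer dual} if $\chi_e\cong\chi_{e'}$. They then have the same dimension \cite{FRW24}. Parabolic subgroups $P_B$ and $P_C$ are \emph{Langlands dual} if their Levi subgroups are; in that case the Levi subgroups have the same Weyl group $W_L\subset W$, up to conjugacy.

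\begin{corollary}\label{cor.dual}
Let $e$ and $e'$ lie in Springer dual special orbits, and let $P_B$ and $P_C$ be any Langlands dual parabolic subgroups. Then $\mu_{P_B}^{-1}(e)$ and $\mu_{P_C}^{-1}(e')$ are both empty, or both pure of the same dimension. Their sets of irreducible components have the same number of orbits under $A(e)$ and $A(e')$ respectively.
\end{corollary}

\begin{proof}
Put $d=d(e,P_B)=d(e',P_C)$. By Borho and MacPherson \cite[\S3]{BM83}, there is an $A(e)$-equivariant isomorphism
\[
H^{2d}\big(\mu_{P_B}^{-1}(e)\big)\cong\operatorname{Hom}_{W_L}\big(\operatorname{sgn},H^{\mathrm{top}}(\cB_e)\big),
\]
and similarly for $e'$. So on each side the number of orbits of $d$-dimensional components is the multiplicity of the sign character of $W_L$ in $\chi_e\cong\chi_{e'}$. By Theorem \ref{thm.piece}, there are no other components.
\end{proof}

\begin{example}
For pseudo-polarizations, \cite{WW26} shows that the connected components of the two fibers also have the same $E$-polynomial. This does not extend to all parabolic subgroups. Take the dual orbits $[3,3,1]$ and $[3,3]$, with types $(1,1;3)$ and $(1,1;2)$. On both sides $F_1$ runs over $\mathbb P(M_3)=\mathbb P^1$. In type B, the subspace $F_2$ is unique unless $F_1$ is one of the two isotropic lines of $M_3$, in which case it varies in a $\mathbb P^1$. The fiber is a chain of three lines. In type C there are always exactly two choices of $F_2$, and the fiber is two disjoint lines. On each side the three or two components form the same number of orbits under the component group, namely two.
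\end{example}

\end{document}
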